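\documentclass[prd,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\P{{\mathcal P}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\rk{{\rm rk}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Path description of Wightman functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Light-cone-ordered perturbation theory in coordinate space expresses a time-ordered Green function in terms of paths between its external points. We prove that a single path expansion gives the vacuum expectation values for all $n!$ orderings of $n$ operators, at any order and for any masses and dimension. The integrand is common to all orderings. Each path carries an energy, integrated along a ray in the complex plane that is determined by the two endpoints of the path. Vertices are not doubled, and masses and dimensional continuation need no dispersive integrals. Off the light-cone cuts, every term converges absolutely whenever the Euclidean diagram satisfies power counting. For massless lines in four dimensions, reordering the operators changes only the signs of $i\epsilon$ in the path denominators. We derive cutting rules for commutators, extend flow-oriented perturbation theory in the same way, and reduce dimensionally regularized diagrams to finite sums of convergent terms.
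\end{abstract}

\maketitle

\section{Introduction}

Feynman diagrams in coordinate space take a simple form once one coordinate of every internal vertex has been integrated out. Erdo\u{g}an and Sterman \cite{ES} did this for the minus coordinate. For massless lines in four dimensions they found a sum of products of denominators, each belonging to a path that runs forward in $x^+$ between two external points. Borinsky, Capatti, Laenen and Salas-Bern\'ardez \cite{FOPT} integrated over times instead, and obtained flow-oriented perturbation theory, whose denominators contain the spatial lengths of directed paths and cycles. Both expansions start from time-ordered diagrams. In Ref.~\cite{ES}, masses and dimensional regularization cost one additional dispersive integral per line. Steps toward such an extension of the flow-oriented rules are indicated in Ref.~\cite{FOPT2}.

Commutators, inclusive cross sections and out-of-time-order correlators involve other orderings of the operators. The standard rules for these distribute the vertices in all possible ways over several sectors, or branches of a folded time contour \cite{Ostendorf,Steinmann,Haehl}. In massless theories the resulting terms can be separately infrared divergent, although their sum is finite \cite{Steinmann}. One may instead continue the Euclidean diagram, whose parametric integral converges when all the invariants $-(x_a-x_b)^2$ have positive real parts (see, for example, Ref.~\cite{Liu}). A common rotation of the parameters reaches the time-ordered function. It does not reach the general Wightman function, for which some invariants have phase $+\pi$ and others $-\pi$.

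Here we show that paths supply the missing contour. In each term of a path expansion, the energies of the paths are independent variables on half-lines, so that each can be rotated through its own angle. We prove that these rotations preserve absolute convergence. The result is one integral representation, with as many integrations as the diagram has lines, for every operator ordering, any masses and any dimension. The main formula of Ref.~\cite{ES} is its time-ordered, massless, four-dimensional case.

Several ingredients have earlier sources. The use of path energies is due to Ref.~\cite{ES}, and the link to flow polytopes to Ref.~\cite{FOPT}. Decompositions of flow cones by paths were studied in Ref.~\cite{DKK}, and the one we use is a pulling triangulation \cite{Stanley}. Schmidt \cite{Schmidt} related Feynman parameters to light-front diagrams in momentum space, and our change of variables is close to one that Abrams and Kenyon \cite{AK} studied for electrical networks. Continuing a rational integrand after energy sums have been done is familiar from thermal field theory \cite{BM}. To our knowledge, the separate rotation of path energies, the estimate that justifies it, and the resulting formulas for general orderings are new.

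Section \ref{sec:statement} states the result and illustrates it with a solvable diagram. The proof for arbitrary diagrams is in Sec.~\ref{sec:proof}. We apply it to commutators in Sec.~\ref{sec:disc}, derive the flow-oriented version in Sec.~\ref{sec:flow}, and treat divergent diagrams in Sec.~\ref{sec:dim}. An appendix contains the power-counting estimate on which the bounds rest.

\section{Light-Cone Ordering and Operator Ordering}
\label{sec:statement}

We first recall the parametric form of a diagram at spacelike separations. We then give the path expansion that continues it to all orderings.

\subsection{Diagrams at spacelike separation}

Consider a scalar diagram $G$ with $n$ external vertices $x_a$ of any valence, $N$ internal vertices $y_i$, and $L$ lines of masses $m_j\ge 0$. We write
\be
R=L-N,\qquad x_{ba}=x_b-x_a,\qquad s_{ab}=-x_{ba}^2=x_{ba\perp}^2-2x_{ba}^+x_{ba}^- ,
\ee
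and denote by $G^\circ$ the graph obtained by merging all external vertices. We assume that every line lies on a self-avoiding path that joins two different external vertices and otherwise meets only internal ones. Any other lines belong to tadpole or vacuum subdiagrams, which are constant factors.

The Euclidean propagator in $D$ dimensions is
\be
\frac{1}{4\pi^{D/2}}\int_0^\infty dc\; c^{\lambda-1}\,e^{-cz^2-m^2/4c},\qquad \lambda=\frac D2-1 .
\ee
We allow an independent complex exponent $\lambda_j$ on each line, and omit the overall factor $(-g)^N(4\pi^{D/2})^{-L}$. The Gaussian integrals over the vertices give
\be
\G(s;m^2)=\pi^{ND/2}\int_0^\infty\prod_{j=1}^L dc_j\,c_j^{\lambda_j-1}\;U^{-D/2}\,e^{-Q-H},\qquad
Q=\sum_{a<b}C_{ab}(c)\,s_{ab},\qquad H=\sum_j\frac{m_j^2}{4c_j}.
\label{eq:param}
\ee
This is also the Feynman diagram at mutually spacelike points, where all $s_{ab}>0$. It defines the diagram for complex $D$, with the external points kept in a space of integer dimension.

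Regard the $c_j$ as conductances. Then $U=\det M$, where $M(c)$ is the Laplacian matrix on the internal vertices, and the $C_{ab}$ are the effective conductances between external vertices. By the matrix-tree theorems \cite{Chaiken}, $U$ is the sum of $\prod c_j$ over spanning trees of $G^\circ$, and each $UC_{ab}$ is a polynomial with nonnegative coefficients. Let $\delta_jf$ be the difference across line $j$ of a function $f$ on the vertices. If $f$ is harmonic, meaning that it obeys Kirchhoff's law at the internal vertices, then for any function $g$,
\be
\sum_{a<b}C_{ab}\,(f_a-f_b)(g_a-g_b)=\sum_jc_j\,\delta_jf\,\delta_jg .
\label{eq:dirichlet}
\ee
For $c_j>0$ and real $g=f$, this is the minimum of $\sum_jc_j(\delta_jf)^2$ over the internal values of $f$.

Convergence is governed by scalings of nonempty sets of lines $S$, either $c_j\to\rho c_j$ (denoted $\uparrow$) or $c_j\to c_j/\rho$ (denoted $\downarrow$) for $j\in S$, with $\rho\to\infty$. The corresponding degrees of $\prod_jc_j^{\lambda_j}U^{-D/2}$ are
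\be
\omega_\uparrow(S)=\sum_{j\in S}\lambda_j-\frac D2\,\rk\,S,\qquad
\omega_\downarrow(S)=-\sum_{j\in S}\lambda_j+\frac D2\,\big(N-\rk\,S^c\big),
\label{eq:omega}
\ee
where $\rk\,S$ is the largest number of lines of $S$ that form no cycle in $G^\circ$, and $S^c$ is the complement. We call an $\uparrow$ scaling {\it damped} if $S$ contains a path between different external vertices, and a $\downarrow$ scaling damped if $S$ contains a massive line. Until Sec.~\ref{sec:dim} we assume the usual ultraviolet and infrared conditions,
\be
\Re\omega<0\quad\mbox{for every undamped scaling}.
\label{eq:pc}
\ee
For real $D$ and $\lambda_j$, the appendix shows that they imply
\be
\G(\gamma s;\gamma m^2)\le A\,\gamma^{-p},\qquad 0<\gamma\le1 ,
\label{eq:growth}
\ee
locally uniformly in $s_{ab}>0$, $D$ and $\lambda_j$. Here and below, $A$ and $p$ are constants independent of $\gamma$, whose values may change from one formula to the next.

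\subsection{Paths for arbitrary operator orderings}
\label{sec:result}

Fix real $x_a^+$ and $x_{a\perp}$, with the $x_a^+$ all different. Let the minus components range over the cut domain
\be
\Omega=\big\{x^-\in{\mathbb C}^n:\ s_{ab}\notin(-\infty,0]\ \mbox{ for all } a\ne b\big\}.
\ee

An {\it orientation} $\P$ directs the lines so that every internal vertex has at least one incoming and one outgoing line. We write $\int_\P$ for the integral over those $y_i^+$ for which the plus component increases along every line $j$, by an amount $z_j^+>0$. Orientations for which this region is empty are dropped. A {\it path} $P$ follows the lines from an external vertex $a$, through internal vertices only, to an external vertex $b$, and we put $x_P=x_{ba}$. List the paths of $\P$ in any fixed order. A {\it covering set} $\Pi$ is a set of $R$ paths with the following property:
\begin{quote}
(C)\ \ No path of $\P$ is contained in the union of the members of $\Pi$ that come after it in the list.
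\end{quote}

For each pair of external points, choose a number $\zeta_{ab}$ with
\be
|\zeta_{ab}|\le1,\qquad \Re\zeta_{ab}>0,\qquad \Re(\zeta_{ab}s_{ab})>0 .
\label{eq:zeta}
\ee
This is possible exactly on $\Omega$, for instance with $\zeta_{ab}=\exp(-\frac i2\arg s_{ab})$. Give each path from $a$ to $b$ an energy $q_P$, integrated along the ray in the direction $\zeta_P=\zeta_{ab}$, and define
\begin{align}
\F(x)&=(2\pi)^N\pi^{N(D-2)/2}\sum_{\P}\sum_{\Pi}\int_\P\frac{d^Ny^+}{\prod_j2z_j^+}\ \prod_{P\in\Pi}\int_0^{\zeta_P\infty}dq_P\;e^{q_Px_P^-}\ \prod_jc_j^{\lambda_j-1}\;U(c)^{1-D/2}\,e^{-T(c)-H(c)},
\label{eq:main}\\
c_j&=\frac1{2z_j^+}\sum_{P\in\Pi,\ P\ni j}q_P,\qquad T(c)=\sum_{a<b}C_{ab}(c)\,x_{ba\perp}^2 .
\label{eq:cq}
\end{align}
We shall prove the following.
\begin{enumerate}
\item On $\Omega$, every term of Eq.~(\ref{eq:main}) converges absolutely, is independent of the $\zeta_{ab}$, and is holomorphic in $x^-$. At real, mutually spacelike points, $\F=\G$.
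\item For each permutation $\sigma$, every term has a distributional boundary value at real $x^-$, approached from the tube
\be
{\cal T}_\sigma:\quad \Im x^-_{\sigma(1)}<\Im x^-_{\sigma(2)}<\dots<\Im x^-_{\sigma(n)} .
\ee
\item The boundary value of $\F$ from ${\cal T}_\sigma$ is the contribution of $G$ to the Wightman function
$W_\sigma=\langle0|\phi(x_{\sigma(1)})\cdots\phi(x_{\sigma(n)})|0\rangle$.
\end{enumerate}

When the points have $D$ dimensions, the transverse integrals can be restored by using
\be
\pi^{N(D-2)/2}\,U^{1-D/2}e^{-T}=\int\prod_id^{D-2}y_{i\perp}\,\exp\Big(-\sum_{P\in\Pi}q_P\Lambda_P\Big),\qquad
\Lambda_P=\sum_{j\in P}\frac{z_{j\perp}^2}{2z_j^+}.
\label{eq:transverse}
\ee
The $\Lambda_P$ are the light-cone distances of Ref.~\cite{ES}. For massless lines in four dimensions the energy integrals are then elementary, and we find
\be
W_\sigma=(2\pi)^N\sum_\P\sum_\Pi\int_\P\frac{d^Ny^+\,d^{2N}y_\perp}{\prod_j2z_j^+}\ \prod_{P\in\Pi}\frac1{\Lambda_P-x_P^-+i\epsilon_P0}.
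\label{eq:massless}
\ee
Here $\epsilon_P=+1$ if the operator at the end of $P$ stands to the left of the operator at its start, and $\epsilon_P=-1$ otherwise. Taking all $\epsilon_P=+1$ gives the formula of Ref.~\cite{ES}, apart from the choice of covering sets. In higher even dimensions the massless integrand is still rational, because each factor $c_j$ acts as $-\partial/\partial z_{j\perp}^2$.

\subsection{Example}

Take a massless cubic vertex in six dimensions, so that $N=1$, $L=3$ and $\lambda_j=2$, and let $x_1^+<x_2^+<x_3^+$. Here $U=c_1+c_2+c_3$ and $C_{ab}=c_ac_b/U$. The star-triangle map $c\to C$ turns Eq.~(\ref{eq:param}) into
\be
\G=\pi^3\int_0^\infty dC_{12}\,dC_{13}\,dC_{23}\;e^{-Q}=\frac{\pi^3}{s_{12}s_{13}s_{23}} .
\ee
For mutually timelike points, the ordering $\langle\phi(x_2)\phi(x_3)\phi(x_1)\rangle$ requires $\arg s_{12}=\pi$ and $\arg s_{23}=-\pi$. No common rotation of the $C_{ab}$ continues the integral to these phases.

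There are two orientations. The first has $y^+<x_2^+$ and paths $1\to2$ and $1\to3$. The second has $y^+>x_2^+$ and paths $1\to3$ and $2\to3$. We show below that $y^+$ is to be identified with $\sum_ac_ax_a^+/U$, so the first orientation is the region $C_{12}x_{21}^+>C_{23}x_{32}^+$. Define
\be
\bar\Lambda_{ab}=\frac{x_{ba\perp}^2}{2x_{ba}^+},\qquad
\ell_{ab}=\bar\Lambda_{ab}-x_{ba}^-=\frac{s_{ab}}{2x_{ba}^+}\qquad(x_b^+>x_a^+),
\label{eq:ell}
\ee
and $\kappa=\bar\Lambda_{12}+\bar\Lambda_{23}-\bar\Lambda_{13}\ge0$, so that $\ell_{12}+\ell_{23}=\ell_{13}+\kappa$. Integrating over the two regions gives
\be
\F=\frac{\pi^3}{8x_{21}^+x_{32}^+x_{31}^+}\left[\frac1{\ell_{12}\,\ell_{13}(\ell_{13}+\kappa)}+\frac1{\ell_{23}\,\ell_{13}(\ell_{13}+\kappa)}\right].
\ee
Each term is holomorphic on $\Omega$, and is singular only on the cuts of pairs joined by its own paths. The sum is $\pi^3/s_{12}s_{13}s_{23}$, whose six boundary values are the six Wightman functions.

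\section{Path Contours to All Orders}
\label{sec:proof}

We first derive Eq.~(\ref{eq:main}) at mutually spacelike points, with all $\zeta_{ab}=1$, by a change of variables in the convergent integral (\ref{eq:param}). We then rotate the energies and identify the boundary values.

\subsection{Light-cone variables from conductances}

Given $c_j>0$, let $y_i^+$ be the harmonic function with external values $x_a^+$. Its difference across a line $j$ is a rational function of the conductances, and this function is not identically zero. To see this, choose a path through $j$ between two different external vertices. Set $c=1$ on the path, and let all other conductances tend to zero. The $y_i^+$ stay bounded by the maximum principle. Kirchhoff's law then forces them to become equally spaced along the path, whose ends have different plus components.

Apart from a set of measure zero, we may therefore direct every line toward larger plus component and define
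\be
E_j=2c_jz_j^+>0 .
\ee
Kirchhoff's law says that the $E_j$ are conserved at internal vertices. We write this as $\eta E=0$, with $\eta$ the $N\times L$ incidence matrix. Conversely, take any $y^+$ in the region of an orientation $\P$, and any positive conserved flow $E$ on $\P$. The conductances $c_j=E_j/2z_j^+$ make $y^+$ harmonic, so the correspondence is one to one.

At fixed $c$, the net currents $\frac12\eta E$ are affine functions of $y^+$ with determinant $U$. Inserting $1=2^NU\int d^Ny^+\,\delta^N(\eta E)$ gives the Jacobian,
\be
\int d^Lc\ (\cdots)=2^N\sum_\P\int_\P\frac{d^Ny^+}{\prod_j2z_j^+}\int_{E>0}d^LE\;\delta^N(\eta E)\;U\ (\cdots).
\label{eq:jacobian}
\ee
Since the $y_i^+$ are harmonic averages, they all lie between the smallest and the largest $x_a^+$.

\subsection{Covering sets}
\label{sec:cover}

Fix $\P$, and identify each path with the unit flow along it. Given a conserved flow $E\ge0$, go through the list of paths. At the path $P$, let $q_P$ be the smallest value on $P$ of the remaining flow, and subtract $q_PP$. The final remainder vanishes on some line of every path. It is therefore zero, since a line with positive flow could be extended in both directions to a path with positive flow. Hence
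\be
E=\sum_{P\in\Pi}q_PP,\qquad q_P>0,
\label{eq:decomp}
\ee
where $\Pi$ is the set of paths that were used.

After the step at any path $P$, the remainder is positive exactly on the union of the later members of $\Pi$, and it vanishes somewhere on $P$. Thus $\Pi$ has property (C). Conversely, if $\Pi$ has property (C), induction along the list shows that the procedure applied to any flow (\ref{eq:decomp}) returns the same $q_P$. The cone of nonnegative flows is therefore the disjoint union of the cones (\ref{eq:decomp}), over all sets with property (C).

Each $P\in\Pi$ contains a line $j_P$ that lies on no later member. The relation between the $E_{j_P}$ and the $q_P$ is triangular with unit diagonal. It follows that the members of $\Pi$ are linearly independent, and that a flow in their span is integral exactly when the $q_P$ are. The space of conserved flows has dimension $R$, so sets with fewer than $R$ members have measure zero. A set with $R$ members is a basis for the integral flows, and in particular it covers every line. The energies of the lines outside a spanning tree of $G^\circ$ are coordinates for the same lattice, and they solve the delta functions with unit Jacobian. Therefore
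\be
\int_{E>0}d^LE\;\delta^N(\eta E)=\sum_\Pi\ \prod_{P\in\Pi}\int_0^\infty dq_P .
\label{eq:cones}
\ee
Any other decomposition into path cones with this property would serve equally well below.

Finally, apply Eq.~(\ref{eq:dirichlet}) with $f$ the plus components and $g$ any extension of the $x_a^-$. The sum along each path telescopes,
\be
2\sum_{a<b}C_{ab}\,x_{ba}^+x_{ba}^-=\sum_jE_j\,\delta_jg=\sum_Pq_Px_P^- ,
\qquad\mbox{so that}\qquad
Q=T(c)-\sum_Pq_Px_P^- .
\label{eq:Q}
\ee
Equations (\ref{eq:jacobian}), (\ref{eq:cones}) and (\ref{eq:Q}) turn Eq.~(\ref{eq:param}) into Eq.~(\ref{eq:main}) with real energies. Because Eq.~(\ref{eq:Q}) is a rational identity, it holds for complex energies as well.

\subsection{Rotating the path energies}
\label{sec:rotate}

Fix $\P$ and $\Pi$, and put $q_P=\zeta_Pt_P$ with $t_P>0$. Let $\hat c_j$ be the conductances (\ref{eq:cq}) at $q_P=t_P$. We compare the integrand with that of the spacelike configuration $x_a^-=-x_a^+$, whose invariants are $s^0_{ab}=x_{ba\perp}^2+2(x_{ba}^+)^2$. Set
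\be
\gamma=\min\left\{\Re\zeta_{ab},\ \frac{\Re(\zeta_{ab}s_{ab})}{s^0_{ab}}\right\}\in(0,1],
\label{eq:gamma}
\ee
where the minimum is over the pairs joined by a member of $\Pi$.

Each $c_j$ is a positive combination of the $q_P$, so that
\be
\gamma\hat c_j\le\Re c_j\le|c_j|\le\hat c_j,\qquad
\Re H(c)=\sum_j\frac{m_j^2\,\Re c_j}{4|c_j|^2}\ge\gamma H(\hat c).
\label{eq:b1}
\ee
The matrix $M(\Re c)$ is positive definite and $M(\Im c)$ is real symmetric. Hence $U(c)=U(\Re c)\prod_{k=1}^N(1+i\mu_k)$ with real $\mu_k$, which fixes the branch of $U^{1-D/2}$. Using also the positivity of the coefficients of $U$, we have
\be
\gamma^NU(\hat c)\le U(\Re c)\le|U(c)|\le U(\hat c),\qquad|\arg U(c)|\le N\pi/2 .
\label{eq:b2}
\ee

The essential step is to bound $Q$. Let $f$ be the harmonic extension, for the complex conductances, of one real transverse component of the external points. Its complex conjugate $\bar f$ has the same external values. By Eq.~(\ref{eq:dirichlet}) with $g=\bar f$, this component contributes $\sum_jc_j|\delta_jf|^2$ to $T(c)$. Taking real parts and using the minimum property for the conductances $\Re c_j$, we find
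\be
\Re T(c)\ \ge\ T(\Re c)=\min_{y_\perp}\sum_P(\Re q_P)\,\Lambda_P .
\ee
Let $\bar\Lambda_P$ and $\ell_P$ be the quantities (\ref{eq:ell}) for the endpoints of $P$, and let $\ell^0_P=s^0_{ab}/2x_{ba}^+$. The Cauchy--Schwarz inequality gives $\Lambda_P\ge\bar\Lambda_P$ for all $y_\perp$. Therefore, by Eqs.~(\ref{eq:Q}) and (\ref{eq:gamma}),
\begin{align}
\Re Q(c;s)&\ge\min_{y_\perp}\sum_P(\Re q_P)(\Lambda_P-\bar\Lambda_P)+\sum_P\Re(q_P\ell_P)\nonumber\\
&\ge\gamma\Big[\min_{y_\perp}\sum_Pt_P(\Lambda_P-\bar\Lambda_P)+\sum_Pt_P\ell_P^0\Big]=\gamma\,Q(\hat c;s^0).
\label{eq:b3}
\end{align}
Every term in these sums is nonnegative by itself, which is why different paths may be rotated in opposite directions.

Equations (\ref{eq:b1}), (\ref{eq:b2}) and (\ref{eq:b3}) bound the modulus of the integrand by $A\gamma^{-p}$ times the positive integrand at $q_P=t_P$, evaluated with $\Re D$, $\Re\lambda_j$, $\gamma s^0$ and $\gamma m^2$. The integral of the latter is part of $\G(\gamma s^0;\gamma m^2)$. With Eq.~(\ref{eq:growth}), we conclude that for each term of Eq.~(\ref{eq:main}),
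\be
\int|\mbox{integrand}|\ \le\ A\,\gamma^{-p}.
\label{eq:bound}
\ee
The estimates used only $U(\Re c)$ and $T(\Re c)$ in their intermediate steps. The same bound therefore holds with the transverse integrals (\ref{eq:transverse}) restored, which justifies the order of integration in Eq.~(\ref{eq:massless}).

The majorant is locally uniform in the parameters. Each term is thus jointly holomorphic in $x^-$, $\zeta$, $D$ and $\lambda$, in the interior of the region allowed by Eqs.~(\ref{eq:pc}) and (\ref{eq:zeta}). Multiplying one $\zeta_{ab}$ by a positive number merely rescales some of the $t_P$, and leaves the term unchanged. A holomorphic function that is constant along rays has zero derivative. For fixed $x^-$ each $\zeta_{ab}$ ranges over a convex sector, so the term is independent of $\zeta$. The functions defined with different choices of $\zeta$ therefore fit together into one holomorphic function on $\Omega$. At real spacelike points $\zeta_{ab}=1$ is allowed, and the sum is $\G$. This proves the first statement of Sec.~\ref{sec:result}.

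\subsection{Boundary values}
\label{sec:boundary}

In ${\cal T}_\sigma$ we have $\Im s_{ab}=-2x_{ba}^+\,\Im x_{ba}^-\neq0$, so that ${\cal T}_\sigma\subset\Omega$. Take $\zeta_{ab}=e^{-i\varphi/2}$ with $\varphi=\arg s_{ab}$. Since $\cos(\varphi/2)\ge\frac12|\sin\varphi|$,
\be
\Re\zeta_{ab}\ge\frac{|\Im s_{ab}|}{2|s_{ab}|},\qquad\Re(\zeta_{ab}s_{ab})\ge\frac12|\Im s_{ab}| .
\ee
On bounded sets, with the $x_{ba}^+$ bounded away from zero, Eq.~(\ref{eq:bound}) then limits each term by an inverse power of $\min|\Im x_{ba}^-|$. A holomorphic function in a convex tube with such a bound has a distributional boundary value, independent of the direction of approach (Ref.~\cite{Hormander}, Theorem 3.1.15). This proves the second statement. That theorem expresses the smeared boundary value as an absolutely convergent integral of the function itself. Because Eq.~(\ref{eq:bound}) controls the modulus of the integrand, the smeared limit may also be taken inside the vertex integrals, as in Eq.~(\ref{eq:massless}).

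To identify the boundary value, we use two properties of a Wightman function $W_\sigma$, which hold order by order in perturbation theory \cite{Ostendorf,Steinmann}. First, it is a tempered, translation-invariant distribution whose Fourier transform in the successive differences $x_{\sigma(k)}-x_{\sigma(k+1)}$ is supported in the closed forward cones. Second, at mutually spacelike points it equals the time-ordered function. In this paragraph, let $\G$ and $\F$ be summed over the diagrams of a given order.

Smear $W_\sigma$ and $\F$ with a test function of the $x_a^+$ and $x_{a\perp}$, with compact support on which the $x_a^+$ are distinct and have a fixed order. By the first property, the plus momenta conjugate to the successive differences are nonnegative. The smeared $W_\sigma$ is therefore the boundary value of a function holomorphic in ${\cal T}_\sigma$. Now consider the open set of real $x^-$ that are ordered oppositely to the $x^+$. On it all $s_{ab}>0$, so that $W_\sigma=\G=\F$ there. A function holomorphic in a convex tube whose boundary value vanishes on an open real set is zero (Ref.~\cite{SW}, Theorem 2-17). The two holomorphic functions coincide, and hence so do their boundary values. This proves the third statement.

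\subsection{Summary: the general result}

Under the power-counting conditions (\ref{eq:pc}), Eq.~(\ref{eq:main}) represents all $n!$ Wightman functions wherever the $x_a^+$ are distinct. For $D\ge3$, any set of distinct points satisfies this condition in some Lorentz frame. The sums over $\P$ and $\Pi$, the vertex integrals and the integrand do not depend on the operator ordering. There are $N+R=L$ integrations, whatever the masses and the dimension, and no zero-mode terms have to be added.

Time-ordered products are included. If $x_b^+>x_a^+$, then $x_b$ is not in the past cone of $x_a$, so time ordering places the operators in order of decreasing $x^+$. For the product $\langle\bar T[{\cal A}]\,T[{\cal B}]\rangle$ that occurs in an inclusive cross section, the rule of Eq.~(\ref{eq:massless}) is as follows. Paths inside ${\cal B}$, and paths from ${\cal B}$ to ${\cal A}$, have $\epsilon_P=+1$. Paths inside ${\cal A}$, and paths from ${\cal A}$ to ${\cal B}$, have $\epsilon_P=-1$. The sum over final states is already contained in this integrand, and every term is separately a well-defined distribution.

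\section{Discontinuities and Commutators}
\label{sec:disc}

Exchanging two adjacent operators $\phi(x_a)$ and $\phi(x_b)$ reverses the sign of $\Im x_{ba}^-$, and no other sign. If $\Pi$ has no path joining $a$ and $b$, this pair does not occur in Eq.~(\ref{eq:gamma}). The term is then holomorphic, with the same bound, in the larger convex tube in which the inequality between $\Im x_a^-$ and $\Im x_b^-$ is dropped. Its two boundary values are equal.

We obtain a selection rule, for any masses and dimension. A commutator $[\phi(x_b),\phi(x_a)]$, anywhere in a product of fields, receives contributions only from covering sets that contain a path joining $a$ and $b$. A product of several commutators requires such a path for each of them.

For massless lines in four dimensions the contribution is explicit. Let $x_b^+>x_a^+$, and let $\Lambda_1,\dots,\Lambda_k$ be the distances of the members of $\Pi$ that run from $a$ to $b$. Combining their denominators with Feynman parameters, we see that the commutator replaces them in Eq.~(\ref{eq:massless}) by
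\be
\prod_{r=1}^k\frac1{\Lambda_r-x_{ba}^-+i0}-\prod_{r=1}^k\frac1{\Lambda_r-x_{ba}^--i0}
=2\pi i\,(-1)^k\int_0^1d^ku\;\delta\Big(1-\sum_ru_r\Big)\,\delta^{(k-1)}\Big(\sum_ru_r\Lambda_r-x_{ba}^-\Big).
\label{eq:cut}
\ee
All other denominators are unchanged, and for a product of commutators the replacements are made independently. The right-hand side vanishes unless $x_{ba}^-\ge\min_r\Lambda_r\ge\bar\Lambda_{ab}$, which implies $x_{ba}^2\ge0$. Causality thus holds at each point of the vertex integrals.

The path cuts of Ref.~\cite{ES} compute the difference between the time-ordered product and its complete reversal, and require an auxiliary ordering of the paths. Equation (\ref{eq:cut}) isolates one pair of operators at a time, and is symmetric in the paths.

\section{Flow-Oriented Form}
\label{sec:flow}

The same method applies when times are integrated instead of minus components. Let $D$ be an integer, and fix distinct spatial points ${\bf x}_a$ at distances $r_{ab}$. Write $r_j$ for the spatial length of line $j$, and $\tau_j$ for its extent in Euclidean time $\tau=ix^0$. In each propagator insert
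\be
e^{-c_j\tau_j^2}=(4\pi c_j)^{-1/2}\int_{-\infty}^\infty dE_j\,e^{-E_j^2/4c_j-iE_j\tau_j}.
\ee
The integrals over internal times give $(2\pi)^N\delta^N(\eta E)$. The remaining integral converges absolutely, because its modulus is the integrand of the equal-time diagram.

Direct each line so that $E_j>0$. A path now means any simple directed cycle of $G^\circ$. It may join two different external vertices, or it may be closed in $G$, in which case $x_P^0=0$. With this meaning, the argument of Sec.~\ref{sec:cover} is unchanged. Rotating the energies, we arrive at
\begin{align}
\F'(x)&=(2\pi)^N\sum_\P\sum_\Pi\int\prod_id^{D-1}{\bf y}_i\ \prod_{P\in\Pi}\int_0^{\zeta_P\infty}dq_P\,e^{q_Px_P^0}\ \prod_jK_j(E_j,r_j),\qquad E_j=\sum_{P\ni j}q_P,
\label{eq:flow}\\
K_j(E,r)&=\frac1{\sqrt{4\pi}}\int_0^\infty dc\;c^{\lambda_j-3/2}\exp\Big(-cr^2-\frac{E^2+m_j^2}{4c}\Big).
\end{align}
The sum on $\P$ now runs over all ways of directing the lines. For closed paths $\zeta_P=1$. For a path from $a$ to $b$ we require $|\zeta_P|\le1$, and that both $\Re\zeta_P$ and $\Re[\zeta_P(r_{ab}-x_{ba}^0)]/r_{ab}$ be positive. Let $\gamma$ be the least of all these numbers. Such $\zeta_P$ exist whenever no $x_{ba}^0$ is real with $|x_{ba}^0|\ge r_{ab}$. At Euclidean points we may take all $\zeta_P=1$, and then $\F'=\G$.

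To prove convergence, continue $K_j$ to $E=|E|e^{i\theta}$, $|\theta|<\pi/2$, by rotating $c\to e^{i\theta}c$. Let $\hat E_j$ be the value of $E_j$ at $q_P=t_P$. As in Eq.~(\ref{eq:b1}), $\cos\theta\ge\gamma$ and $|E|\ge\gamma\hat E$. Since $cr^2+|E|^2/4c\ge r|E|$, the damping in the rotated integral satisfies
\be
\cos\theta\,\Big(cr^2+\frac{|E|^2+m^2}{4c}\Big)\ \ge\ (1-\gamma)\,r\,\Re E+\gamma^4\Big(cr^2+\frac{\hat E^2+m^2}{4c}\Big).
\label{eq:b4}
\ee
Summed over lines, the first term on the right is $(1-\gamma)\sum_P|P|\,\Re q_P$, where $|P|=\sum_{j\in P}r_j$. For a path from $a$ to $b$ we have $|P|\ge r_{ab}$, and the definition of $\gamma$ gives $(1-\gamma)r_{ab}\Re q_P\ge\Re(q_Px_P^0)$. This term therefore compensates all the factors $e^{q_Px_P^0}$.

The second term in Eq.~(\ref{eq:b4}) is $\gamma^4$ times the equal-time exponent. After rescaling $\hat E$ and ${\bf y}$, its integral is at most $A\gamma^{-p}\,\G(\gamma^4r_{ab}^2;\gamma^4m^2)$, so Eq.~(\ref{eq:bound}) holds again. The arguments for holomorphy and for boundary values now go through with $x^0$ in place of $x^-$. In the uniqueness step we smear over the ${\bf x}_a$, and use a real neighborhood of equal times. Thus $W_\sigma$ is the boundary value of Eq.~(\ref{eq:flow}) from $\Im x^0_{\sigma(1)}<\dots<\Im x^0_{\sigma(n)}$.

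For ordinary propagators in four dimensions,
\be
K_j(E,r)=\frac1{2r}\exp\Big(-r\sqrt{E^2+m_j^2}\Big).
\ee
When the masses vanish, each energy integral gives $1/(|P|-x_P^0+i\epsilon_P0)$, with the same rule for $\epsilon_P$ as before. For time ordering these are the denominators of Ref.~\cite{FOPT}. Equation (\ref{eq:flow}) extends those rules to all masses, integer dimensions and operator orderings.

\section{Divergent Diagrams and Dimensional Continuation}
\label{sec:dim}

We now remove the assumption (\ref{eq:pc}). As usual, a dimensionally regularized diagram is defined by continuing Eq.~(\ref{eq:param}) in $D$ and the $\lambda_j$, and then setting $\lambda_j=D/2-1$ \cite{Speer}. We show that it is a finite sum of convergent diagrams, with coefficients polynomial in the $s_{ab}$. The method is the partial integration of Refs.~\cite{Panzer,MPS}, adapted to coordinate space.

There is always a region from which to continue. Take $D>0$ and $\lambda_j=\frac D2w_j+\delta$, where $w_j$ is the fraction of spanning trees of $G^\circ$ that contain $j$, and $\delta>0$ is small. Every tree has between $N-\rk\,S^c$ and $\rk\,S$ lines in $S$, and both extremes occur. The lower limit gives $\omega_\downarrow<0$. The upper limit gives $\omega_\uparrow<0$ for small $\delta$, unless the two limits coincide. If they do, the columns of $\eta$ in $S$ and in $S^c$ span independent subspaces, so no simple cycle of $G^\circ$ meets both sets. A path between external vertices through a line of $S$ then lies entirely in $S$, and the scaling is damped.

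Let $v$ be an undamped scaling, with generator ${\cal D}_v=\pm\sum_{j\in S}c_j\,\partial/\partial c_j$, and let $u_v$ be the highest degree along $v$ of a monomial of $U$. In the convergence region, the integral of a total derivative vanishes, which gives
\be
\omega_v\,\G=\Big\langle\frac D2\,\frac{({\cal D}_v-u_v)U}{U}+{\cal D}_vQ+{\cal D}_vH\Big\rangle .
\label{eq:ibp}
\ee
The brackets denote insertion into Eq.~(\ref{eq:param}). The insertion is a sum of terms $U^{-l}\prod_jc_j^{k_j}$, with coefficients polynomial in $D$, $s_{ab}$ and $m_j^2$. Up to a power of $\pi$, each term is the same diagram with $D\to D+2l$ and $\lambda_j\to\lambda_j+k_j$.

We claim that each term lowers $\omega_v$ by at least one, and raises no undamped $\omega_{v'}$. This also shows that the terms are integrable, as Eq.~(\ref{eq:ibp}) requires. For the first insertion the claim is immediate, since ${\cal D}_v-u_v$ removes the leading monomials of $U$. The third insertion vanishes if $v$ is of type $\downarrow$. Otherwise it consists of factors $1/c_j$ on massive lines of $S$, which have the required degrees.

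For the second insertion, note that each $C_{ab}$ stays bounded under every undamped scaling $v'$. Indeed, $C_{ab}$ is at most the minimum of $\sum_jc_j(\delta_jf)^2$, with $f=1$ at $a$ and $f=0$ at the other external vertices. A $\downarrow$ scaling cannot increase this minimum. For an undamped $\uparrow$ scaling, no connected component of the scaled set contains two external vertices, so we may take $f$ constant on each component. Since $UC_{ab}$ has nonnegative coefficients, each of its monomials $\mu$ has degree at most $u_{v'}$ along $v'$. Now ${\cal D}_vC_{ab}$ is a sum of terms $(\deg_v\mu-\deg_v\mu')\,\mu\mu'/U^2$, with $\mu'$ a monomial of $U$. These have degree at most zero along every undamped $v'$. Degree zero along $v$ requires $\deg_v\mu=\deg_v\mu'=u_v$, and then the coefficient vanishes. This proves the claim.

Given any point $(D,\lambda)$, apply Eq.~(\ref{eq:ibp}) repeatedly to terms that violate Eq.~(\ref{eq:pc}) there. After finitely many steps,
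\be
\G(s;D,\lambda)=\sum_\alpha B_\alpha(s,m^2;D,\lambda)\;\G(s;D+2l_\alpha,\lambda+k_\alpha).
\label{eq:reduction}
\ee
The diagrams on the right converge on a convex region containing both the original convergence region and the given point. Equation (\ref{eq:reduction}) therefore provides the continuation. The $B_\alpha$ are polynomial in $s$ and $m^2$, and their denominators are products of factors $\omega_v-k$ with integers $k\ge0$.

None of these factors vanishes identically on the line $\lambda_j=D/2-1$. For an $\uparrow$ scaling, the factor equals $-|S|-k$ at $D=0$. For a $\downarrow$ scaling, the coefficient of $D/2$ is $N-\rk\,S^c-|S|$. This is negative, because every line lies on a cycle of $G^\circ$.

We now replace each $\G$ on the right of Eq.~(\ref{eq:reduction}) by its path expansion (\ref{eq:main}). The result is holomorphic on $\Omega$, obeys a bound of the form (\ref{eq:bound}), and has all its poles in $D$ in the explicit coefficients $B_\alpha$. By Cauchy's formula in $D$, each Laurent coefficient obeys the same kind of bound. Poles that cancel against counterterms at spacelike points cancel in every tube ${\cal T}_\sigma$, by analyticity. The argument of Sec.~\ref{sec:boundary} then identifies the boundary values of the finite part with the renormalized Wightman functions.

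Spin and derivative couplings can be handled in the same way. The Gaussian vertex integrals turn their numerators into polynomials in the $x_{ba}^\mu$, the $c_j$ and $1/U$, which again only shift $D$ and the $\lambda_j$ \cite{Tarasov}. In this case the $\lambda_j$ should be kept generic until the terms have been added.

\section{Conclusions}

We have shown that the path expansion of a coordinate-space diagram determines its vacuum expectation value for every operator ordering, with one integrand and one set of vertex integrals. The ordering enters only through the direction in which each path energy is rotated. This holds in both the light-cone and the flow-oriented forms, for any masses, with absolute convergence term by term off the cuts. Divergent diagrams reduce to convergent ones with explicit poles.

The representation applies to distinct external points in the vacuum state, and does not determine contact terms. At real timelike separations it gives distributions, as it must, since perturbative correlators can be singular there even away from the light cones \cite{MSZ}. We have not taken the on-shell limit or considered finite temperature. Both seem natural settings in which to try the separate rotation of path energies.

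\appendix

\section{Power counting}

We prove Eq.~(\ref{eq:growth}) for real $D$ and $\lambda_j$, using sectors of the type introduced by Hepp \cite{Hepp}. Order the $c_j$ together with the number 1. After relabeling the lines, a typical sector is
\be
c_1\ge\dots\ge c_k\ge1\ge c_{k+1}\ge\dots\ge c_L .
\ee
Take as variables the $L$ ratios $\rho_i\ge1$ of successive members of this chain, so that $\prod_jdc_j/c_j=\prod_id\rho_i/\rho_i$. For $i\le k$, increasing $\rho_i$ is the $\uparrow$ scaling of $\{1,\dots,i\}$. For $i>k$, it is the $\downarrow$ scaling of $\{i,\dots,L\}$. Let $\omega_i$ be the corresponding degree (\ref{eq:omega}).

Build a spanning tree of $G^\circ$ by taking the lines in order and skipping any that closes a cycle. For every $i$, this tree contains $\rk\{1,\dots,i\}$ of the first $i$ lines, which is the most that any tree can contain. Its monomial is therefore the largest in $U$, and $U$ lies between this monomial and a constant multiple of it. Hence
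\be
\prod_jc_j^{\lambda_j}\,U^{-D/2}\le A\prod_i\rho_i^{\omega_i}.
\ee

Let $X$ be the product of the $\rho_i$ that belong to damped $\uparrow$ scalings. If there are any, then $X=c_i$, where $i$ is the smallest index for which $\{1,\dots,i\}$ contains a path between different external vertices $a$ and $b$. All conductances on this path are at least $X$. Take $f=1$ at $a$ and $f=0$ at the other external vertices. The minimum property, with the Cauchy--Schwarz inequality along the path, gives $Q\ge X\min(s_{ab})/L$.

Similarly, let $Y$ be the product of the $\rho_i$ that belong to damped $\downarrow$ scalings. If there are any, then $Y=1/c_i$ for the last massive line $i$, and $H\ge m_i^2Y/4$.

For any $p'>0$ we therefore have $e^{-\gamma(Q+H)}\le A\gamma^{-2p'}(XY)^{-p'}$, with empty products equal to one. Choose $p'$ larger than every $\omega_i$. The integrals over the damped $\rho_i$ then converge, and those over the undamped $\rho_i$ converge by Eq.~(\ref{eq:pc}). Summing over the finitely many sectors gives Eq.~(\ref{eq:growth}) with $p=2p'$.

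\end{document}
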